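# The Coded Fat Index:

Claude

*Autonomous unpublished manuscript*

# A Simple Proof of the Rainbow Skip Graph Bounds

**Abstract**

Goodrich, Nelson, and Sun showed that $n$ ordered keys can be spread over $n$ hosts of constant size so that queries and updates take $O(\log n)$ messages, the congestion is $O(\log n/n)$, and the structure repairs itself after every host fails with constant probability. We give a short, self-contained proof of this theorem that uses no skip graph. It rests on two constructs:

- *Fat indexes*: partitions of the keys at every scale, in which the number of copies of an interval grows with its size. A single merge-and-split rule maintains them.

- *Coded groups*: runs of $\Theta(\log n)$ consecutive hosts, each of which acts as one reliable node of the index.

The index has constant degree, so a damaged group repairs its links by talking to $O(1)$ other groups. The resulting structure has both the congestion of the rainbow skip graph and the worst-case bounds of its strong variant.

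**Keywords:** Peer-to-peer networks, ordered dictionaries, fault tolerance, fat-trees, erasure codes.

# 1 Introduction

A peer-to-peer dictionary keeps one key at each of $n$ hosts. It answers a successor query, which asks for the smallest key that is at least $y$, by passing messages. Following Goodrich, Nelson, and Sun [9], we judge such a dictionary by how well it recovers from failures and by four quantities:

- $M$: the number of words that a host keeps between operations.

- $Q(n)$: the number of messages used by a query.

- $U(n)$: the number of messages used when a host joins or leaves in an orderly way.

- $C(n)$: the *congestion*, which is the largest probability that a given host is visited by a query from a uniformly random host to a uniformly random stored key.

A word holds a key, an address, or an $O(\log n)$-bit integer, and a message holds $O(1)$ words. Rounds are synchronous, a host may write to any address it knows, and local computation is free. As in [9], operations do not overlap, no host fails during a repair, and we count messages and rounds without capping the traffic per round. During an operation a host may use $O(\log n)$ words of scratch space, which [9] also needs in order to collect and decode its erasure codes.

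A repair starts in a commonly known round, at which each survivor knows which of its $O(1)$ neighbors have failed. The periodic probes that supply this knowledge are not counted. We assume that $n$ exceeds a large constant, since otherwise every host can store everything. Logarithms are binary.

## 1.1 Previous Related Work

Skip graphs [3] and SkipNet [10] search ordered keys with logarithmic degree, and family trees [19] reduce the degree to a constant. The rainbow skip graph [9] adds recovery from random failures. It builds a skip graph on supernodes of $\Theta(\log n)$ hosts, and covers the supernodes and the level lists with two families of erasure-coded expanders, called hydra components. It repairs the level lists one level after another. For worst-case bounds, [9] develops a second, deterministic skip graph with higher congestion.

The D$^2$-tree of Brodal *et al.* [6] attains deterministic query and update bounds with constant-size nodes and congestion $O(\log n/n)$. It replaces failed nodes as they are discovered, and its authors note that its fault tolerance deteriorates when nodes have constant size. The D$^3$-tree [15] extends it to handle searches under massive failures. We know of no proof of the recovery guarantee of [9] other than the original one.

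| Method | $M$ | $Q(n)$ | $U(n)$ | $C(n)$ |
|---|---|---|---|---|
| skip graphs/SkipNet [3, 10] | $O(\log n)$ | $O(\log n)$ w.h.p. | $O(\log n)$ w.h.p. | $O(\log n/n)$ |
| family trees [19] | $O(1)$ | $O(\log n)$ expected | $O(\log n)$ expected | $O(\log n/n)$ |
| D$^2$-trees [6] | $O(1)$ | $O(\log n)$ | $O(\log n)$ amort. | $O(\log n/n)$ |
| rainbow skip graphs [9] | $O(1)$ | $O(\log n)$ w.h.p. | $O(\log n)$ amort. w.h.p. | $O(\log n/n)$ |
| strong rainbow skip graphs [9] | $O(1)$ | $O(\log n)$ | $O(\log n)$ amort. | $O(n^\epsilon/n)$ |
| **coded fat indexes** | $O(1)$ | $O(\log n)$ | $O(\log n)$ amort. | $O(\log n/n)$ |

Table 1: Ordered peer-to-peer dictionaries. The last three rows come with the recovery guarantee of Theorem 1(d).

Our ingredients are known. From [9] we keep groups of consecutive keys, the pairing of an expander with an erasure code, the practice of encoding the addresses of adjacent groups, and occasional global rebuilding. Logarithmic-size groups also serve as the nodes of a constant-degree network in the work of Fiat and Saia [7] and in Spartan [5], though the hosts there have growing degree. Augustine *et al.* [4] store erasure-coded data in such groups.

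Our index combines the amortization of weight-balanced B-trees [2] with the replication found in fat-trees [12], dB-trees [11], and Fat-Btrees [18]. Its routing uses Valiant's random intermediate node [16]. We also use a form of the tolerant networks of Alon and Chung [1], Reed–Solomon codes [14] in the manner of Rabin [13], leader election by time slots [8], and pointer doubling [17].

## 1.2 Our Results

A *wave* of probability $p'$ is an event in which every host fails independently with probability $p'$.

**Theorem 1:** *For all constants $p<1$ and $c>0$, there is a distributed ordered dictionary with the following properties.*

*(a) Every host keeps $O(1)$ words.*

*(b) A query uses $O(\log n)$ messages in the worst case, and the congestion is $O(\log n/n)$.*

*(c) An insertion or deletion uses $O(\log n)$ amortized messages, where a failed host counts as a deletion.*

*(d) Suppose that $k$ hosts fail in a wave of probability at most $p$. With probability $1-O(n^{-c})$, the survivors recover the lost keys and restore the structure in $O(\log^2 n)$ rounds, using $O(\min(n,k\log n))$ messages.*

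*Waves may also be repeated, with probabilities fixed in advance and with updates in between. Each is then repaired in $O(\log^2 n)$ rounds. The error probability and the total number of repair messages are at most the sums, over the waves, of the bounds in (d).*

This contains the bounds of [9] for both kinds of rainbow skip graph. The only coins are tossed by queries, and they affect only the congestion. We also handle groups that failures leave undersized, a case that the repair procedure in [9] sets aside.

The simplification comes from the order of the construction. A supernode in a skip graph has $\Theta(\log n)$ neighbors and no room to record all of their members. That is why [9] protects and repairs the levels separately. We first bring the degree between groups down to a constant, so that a group can record every member of every adjacent group. One family of codes and one exchange between neighbors then suffice. No analysis of random heights and no derandomization is needed, and the only outside results we use are the Chernoff and Hoeffding bounds.

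As in [9], congestion refers to queries alone. We make no claim that update or rebuilding traffic is evenly spread.

# 2 Fat Indexes

In this section we ignore failures and build an index on $m$ *sites*. Later, each site will be played by a group of hosts. We begin with the rule that does all the balancing in this paper.

**The Cutting Rule.** Suppose that some keys are marked, and that the key universe is partitioned into half-open intervals. The *weight* of an interval is the number of marked keys in it. Fix a *scale* $t$. To *cut* an interval of weight at least $2t$ is to divide it into pieces of weight $2t$, with the last piece absorbing the remainder. Every piece then has weight in $[2t,4t)$.

We start by cutting the whole universe. Whenever marking or unmarking a key leaves its interval with weight at most $t$ or at least $5t$, we *recut*. That is, we unite the interval with as many neighbors as are needed to reach weight $2t$, and cut the union. In our applications all weights are $\Theta(t)$ and their total is at least $2t$, so a recut replaces $O(1)$ intervals by $O(1)$ others.

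**Lemma 1:** *Any $u$ changes to the marked set cause at most $u/t$ recuts.*

**Proof:** An interval that triggers a recut has seen at least $t$ changes since its creation, and the recut destroys it. Each change falls in just one interval. ∎

## 2.1 The Structure of a Fat Index

Each site owns an interval of keys, called its *range*, and the ranges partition the universe. Their left endpoints, the first of which is $-\infty$, are the *separators*. The sites change by *splits* and *merges*, which insert or delete one separator. Let $m_0$ be the number of sites when the index is built, and assume that $m_0/4\le m\le 4m_0$. Put $H=\lfloor\log(m_0/4)\rfloor$, and fix a power of two $L$ with $H\le L=O(H)$.

We mark the separators and keep $H+1$ partitions of the universe, called *levels*. Level $0$ consists of the ranges. For $0<h<H$, level $h$ is maintained by the cutting rule at scale $2^h$. Level $H$ is a single interval. The levels need not be nested. We write $I_h(x)$ for the interval of level $h$ that contains $x$.

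Every interval $I$ of level $h$ has weight between $2^h$ and $32\cdot 2^h$. Of the intervals on another level that meet $I$, all but the first and last lie inside $I$. Hence $I$ meets $O(1)$ intervals on levels $h\pm1$, and $O(2^h)$ ranges.

An interval $I$ of level $h$ is represented by
$$b_h=\max(1,\,2^h/L)$$
copies, which are the *cells* $(I,0),\dots,(I,b_h-1)$. Note that $b_{h+1}$ is $b_h$ or $2b_h$. We join the cells by two-way *links*:

- A cell $(I,i)$ on level $h$ is linked to a cell $(J,j)$ on level $h+1$ if $I$ meets $J$ and $j\equiv i \pmod{b_h}$.

- The cells of each level are linked into a list, ordered by interval and then by copy number.

A cell stores its own level, endpoints, and copy number, and those of the cells linked to it. Copy $0$ also stores the weight of its interval. We call copy $0$ on level $H$ the *root*.

Each cell of level $0$ resides at its own site. The number of remaining *upper* cells is at most
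$$\sum_{h=1}^{H}\frac{m}{2^h}\Bigl(1+\frac{2^h}{L}\Bigr)\le m+\frac{mH}{L}\le 2m .$$
We place them arbitrarily, at most four per site. The sites that have room for more are linked, through their level-$0$ cells, into a *vacancy list* whose head is linked to the root. Thus every site holds $O(1)$ words and $O(1)$ links.

**Searching in a Fat Index.** To search for $y$ from the site with separator $x$, choose $r$ uniformly from $\{0,\dots,b_H-1\}$. Climb through the cells $(I_h(x),\,r\bmod b_h)$ for $h=0,\dots,H$. Then descend through the cells $(I_h(y),\,r\bmod b_h)$ for $h=H-1,\dots,0$. Consecutive cells are linked, because their intervals share $x$ or $y$ and $b_h$ divides $b_{h+1}$. After $2H$ links, the search is at the site whose range contains $y$.

**Updating a Fat Index.** Updates are sequential and hold $O(1)$ references to cells at a time. A *step* reads, writes, creates, moves, or destroys a cell, or follows, adds, or removes a link.

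To insert or delete a separator $\sigma$, we climb through copy $0$ of $I_1(\sigma),\dots,I_H(\sigma)$ and adjust the weights. This also brings us to the vacancy list. We then replace the affected cells of level $0$ and redo their $O(1)$ links. A new site joins the vacancy list. A vanishing site leaves the list, and its upper cells move to vacancies. Finally, we apply the cutting rule on each level $0<h<H$.

**Theorem 2:** *Any $u$ splits and merges in a fat index take $O(uH)$ steps.*

**Proof:** Apart from recuts, each takes $O(H)$ steps. By Lemma 1, level $h$ is recut at most $u/2^h$ times, so it is enough to perform such a recut in $O(2^h)$ steps.

The union being cut contains $\sigma$ and has weight $O(2^h)$, so a walk along level $0$ finds the cut points within this bound. We create $O(b_h)$ new cells at sites taken from the vacancy list. Old and new upper cells together number at most $3m$, so the list is never empty. The $O(1)$ intervals of levels $h\pm1$ that meet the union are found through the links of the old cells. We link each new interval to each of these that it meets by walking along the two lists of copies together, traversing the shorter list twice if their lengths differ. Lastly we splice the new cells into their level and destroy the old ones. All this takes $O(b_{h+1})=O(2^h)$ steps. ∎

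**Load Balance in a Fat Index.** An interval attracts searches in proportion to its weight, and its copies share them equally.

**Theorem 3:** *Suppose that each site is the start of a search with probability $O(1/m)$, and its destination with probability $O(1/m)$. Then each site is visited with probability $O(L/m)$.*

**Proof:** A cell $(I,i)$ on level $h$ is visited only if $I$ meets the starting or the destination range and, independently, $r\equiv i\pmod{b_h}$. The probability of this is $O(2^h/m)/b_h=O(L/m)$. A site holds at most five cells. ∎

# 3 Coded Groups

We now show how $s$ hosts of constant size can keep $O(s)$ words safe. Put $\varepsilon=(1-p)/6$.

**Lemma 2:** *There is a constant $\Delta$ such that, for every $s$, some graph $X_s$ on $\{0,\dots,s-1\}$ has the following properties. It has maximum degree at most $\Delta$, it contains the path $0,1,\dots,s-1$, and every set of at least $3\varepsilon s$ vertices induces exactly one component with at least $\varepsilon s$ vertices.*

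**Proof:** Take the path, together with the edges $\{v,\pi(v)\}$ for $d=\lceil 2/\varepsilon^2\rceil$ independent random permutations $\pi$. The degree is at most $2d+2$. Let $A$ and $B$ be disjoint sets of at least $\varepsilon s$ vertices each. One permutation sends no vertex of $A$ into $B$ with probability at most $(1-|B|/s)^{|A|}\le e^{-\varepsilon^2s}$. There are at most $4^s$ pairs $(A,B)$, and $4^se^{-d\varepsilon^2s}<1$. So for some choice of the permutations, every such pair is joined by an edge.

In this graph, no induced subgraph has two components of size at least $\varepsilon s$. Suppose that a set of at least $3\varepsilon s$ vertices induced none. Collect its components until they first total at least $\varepsilon s$ vertices. They then total fewer than $2\varepsilon s$, so they and the rest of the set form a pair with no edge between them, a contradiction. ∎

All hosts use the lexicographically first such graph.

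A *coded group* consists of $s$ hosts, numbered $0,\dots,s-1$ in key order, and a *record* of $O(s)$ words. The record includes the *roster*, which lists the keys and addresses of these hosts.

To *deal* the record, divide it into $\lceil\varepsilon s\rceil$ pieces of $O(1)$ words each. Regard the pieces as the coefficients of a polynomial $f$ over a finite field that has at least $s$ elements, each $O(1)$ words long. Host $j$ receives $j$, $s$, the addresses of its neighbors in $X_s$, and its *share*, which is the value of $f$ at the $j$th field element. By interpolation, any $\lceil\varepsilon s\rceil$ shares determine the record.

To *explore* from a host is to ask it for its number, share, and neighbors, and to repeat this with every new address obtained. In an undamaged group, exploring *gathers* the record. Dealing and gathering each take $O(s)$ messages and rounds.

**Theorem 4:** *Suppose that some hosts of a coded group fail but at least $3\varepsilon s$ survive. Then, using $O(s)$ messages and $O(s^2)$ rounds, exactly one survivor becomes the leader and learns both the record and the list of survivors. If no host fails, no message is sent.*

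**Proof:** Divide time into $s$ slots of $O(s)$ rounds. In slot $j$, host $j$ explores from itself if it is alive, has a failed neighbor in $X_s$, and has not yet been contacted. It thereby collects the shares of its component among the survivors, at a cost proportional to the size of that component.

Since $X_s$ is connected, every component contains a host with a failed neighbor. So every component is explored exactly once, at a total cost of $O(s)$ messages. By Lemma 2, exactly one explorer collects at least $\varepsilon s$ shares. It becomes the leader, decodes the record, and polls every host on the roster. ∎

# 4 Coded Fat Indexes

We now let a coded group play each site of a fat index. Time is divided into *epochs*, each of which begins by building the structure afresh. Let $N$ be the number of hosts at that moment, and let $L$ be the least power of two that is at least $8(c+1)(\log N)/(1-p)$.

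The ranges are maintained by the cutting rule at scale $2L$, with the keys of the hosts marked. The hosts whose keys lie in one range form a group. The epoch thus starts with $m_0=\lfloor N/4L\rfloor$ groups, and $H\le L=O(H)$ as required. A group has more than $2L$ hosts when it is created and after each update to it, but failures may shrink it further.

We end the epoch whenever an update leaves $m$ outside $[m_0/2,\,2m_0]$, or a repair leaves a group with fewer than $L$ hosts. Between operations, therefore, every group has between $L$ and $10L$ hosts, and $N/16\le n=O(N)$. Since a recut changes $m$ by $O(1)$, the assumption $m_0/4\le m\le4m_0$ holds even during updates.

Two groups are *adjacent* if a link joins their cells. The record of a group consists of its roster, its cells, and, for each link, the roster of the group at the other end. There are $O(1)$ links, so the record has $O(L)$ words.

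When a record is dealt, host $j$ additionally receives $N$, a plain copy of the group's cells, and, for each link, the address of host $j$ in the group at the other end, if there is one. Every host keeps $O(1)$ words, which proves Theorem 1(a). For each $j<L$, the hosts numbered $j$ now hold a complete copy of the index, which we call *lane* $j$.

**Searching in a Coded Fat Index.** A query for $y$ chooses a lane $j$ uniformly at random and walks along the path in its own group to host $j$. It then searches the index within lane $j$, and scans the destination group along its path. If that group has no key that is at least $y$, the answer is host $0$ of the next group, if there is one. That host is reached by a link of level $0$.

**Theorem 5:** *A query uses $O(\log n)$ messages, and the congestion is $O(\log n/n)$.*

**Proof:** The two walks use $O(L)$ messages and the search uses $O(H)$. Every group contains a $\Theta(1/m)$ fraction of the hosts. A given host is visited outside the index search only if its group is the starting group, the destination group, or the next one after the destination. This has probability $O(1/m)$. It is visited during the index search only if its group is visited and, independently, its lane is chosen. By Theorem 3, this has probability $O(L/m)/L=O(1/m)$. Finally, $m=\Theta(n/\log n)$. ∎

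**Rebuilding a Coded Fat Index.** A new epoch starts as follows.

**Lemma 3:** *If every group is intact and has $\Theta(L)$ hosts, the structure can be rebuilt with $O(n)$ messages in $O(\log n)$ rounds.*

**Proof:** The call to rebuild is flooded through lane $0$. This takes $O(m)$ messages and $O(H)$ rounds, since every group is within $H$ links of the root. Host $0$ of each group gathers its record, and these hosts perform pointer doubling along level $0$. After the $i$th doubling, each knows its counterparts $2^i$ groups to the left and right, and the number of hosts in between. In the end each knows $n$ and the ranks of the hosts on its roster, and passes this on to them. The cost is $O(m\log m+n)=O(n)$ messages.

Any host can now read the keys and addresses of $O(L)$ consecutive ranks with $O(\log n)$ messages and rounds. Its request follows the doubled pointers greedily to the group that holds the first rank, and then continues along level $0$.

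In the new structure, place the upper cells in order, two per group, and put all groups on the vacancy list in order. The number $n$ then determines which ranks form each group, where each cell resides, and which ranks supply the endpoints of each interval. So each new record can be written down after $O(1)$ reads: one for the group's roster, one for each adjacent roster, and one for each endpoint. In parallel, the first host of each new group makes these reads and deals its record. There are $O(n/\log n)$ new groups, and each uses $O(\log n)$ messages and rounds. ∎

**Updating a Coded Fat Index.** A joining host finds its group by a query, and a leaving host notifies its group. One member of the group coordinates the update. It gathers the records of that group and the adjacent ones, corrects the roster in each, and deals them again. If a recut is due, the coordinator carries it out as $O(1)$ merges and splits, running the algorithm of Section 2.

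**Theorem 6:** *An insertion or deletion uses $O(\log n)$ amortized messages, where failed hosts count as deletions.*

**Proof:** Changing a roster, splitting or merging groups, and performing one step on the index each alter $O(1)$ records. The coordinator reaches these through the rosters it has read, so each action costs $O(L)$ messages.

Suppose that $u$ hosts join, leave, or fail during an epoch. By Lemma 1, the groups undergo $O(u/L)$ splits and merges. By Theorem 2, these take $O(uH/L)$ steps, and hence $O(uH)$ messages. If the epoch ends because $m$ has left its bounds, there have been $\Omega(m_0)$ recuts of groups. Then $u=\Omega(m_0L)=\Omega(N)$ by Lemma 1, which pays for the rebuilding. An epoch that ends in a repair is paid for in Theorem 7. ∎

**Repairing a Coded Fat Index.** Call a group *damaged* if it has lost a host. The repair has four phases, each lasting a fixed number $O(L^2)$ of rounds.

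1. Every damaged group obtains a leader by Theorem 4. The leader now knows the old record and the new roster.

2. Each such leader writes to all hosts on the old roster of each adjacent group. The leader of that group replies and is sent the new roster. In an undamaged group, host $0$ has not been polled in phase 1, so it takes the role of leader and gathers the record.

3. Every leader corrects the rosters in its record and deals the record to the survivors of its group.

4. If a group now has fewer than $L$ hosts, its leader calls for a rebuilding.

Phases 1–3 change no cell and no link. They change only the hosts that play each site.

**Theorem 7:** *The repair procedure satisfies Theorem 1(d), including its extension to repeated waves.*

**Proof:** Imagine that a failure coin is tossed in advance for each host and each wave. Fix a wave and condition on everything before it. Let $R$ be the longest run of consecutive waves, possibly empty, that begins with this wave and whose probabilities sum to at most $1/4$. Except with probability $O(n^{-c})$, the following three statements hold.

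(i) *Every group keeps at least a $3\varepsilon$ fraction of its hosts in this wave.* A group of $s\ge L$ hosts expects at least $6\varepsilon s$ survivors. By the Chernoff bound, it has fewer than half that number with probability at most $e^{-(1-p)s/8}\le N^{-c-1}$.

(ii) *No group that now has more than $2L$ hosts loses half of them to failures in $R$.* Each host fails in $R$ with probability at most $1/4$. Hoeffding's bound gives an error probability of at most $e^{-L/4}\le N^{-c-1}$ per group.

(iii) *If $R$ and the wave after it fall within the present epoch, they kill at least $N/128$ hosts.* Each of these waves meets at least $N/16$ hosts. So the number killed dominates a sum of independent indicators with mean above $N/64$, and the Chernoff bound gives an error probability of $e^{-\Omega(N)}$.

Assume these statements for every wave. By (i), phase 1 succeeds in every damaged group, and the old rosters reveal the lost keys. After phase 3 all records are correct, and Lemma 3 applies if it is needed. So the structure is restored in $O(\log^2n)$ rounds. Phases 1–3 spend $O(L)$ messages per damaged group. At most $\min(m,k)$ groups are damaged, so these phases use $O(\min(n,k\log n))$ messages.

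It remains to pay the $O(N)$ messages of a rebuilding in phase 4. Consider a group that calls for one, and the first wave after that group was created or last updated. Just before that wave the group had more than $2L$ hosts, and it has since lost more than half of them to failures. By (ii), the present wave lies beyond the corresponding run $R$. By (iii), at least $N/128$ hosts have therefore failed in this epoch. The rebuilding costs $O(1)$ messages for each of them, and since it ends the epoch, none is charged twice. A wave with $k$ failures is thus charged $O(k)=O(\min(n,k\log n))$ messages. If there is only one wave, all these failures belong to it, and the bound holds without amortization. ∎

Theorems 5, 6, and 7 give parts (b), (c), and (d), which completes the proof of Theorem 1.
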